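# Betti Numbers of Graph Ideals of Small Treewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

Jacques found a recursion for the Betti numbers of the ideal of a forest, and showed that the Betti numbers of forests and of graphs of degree at most 2 do not depend on the field. We determine how far this extends as the treewidth grows.

For graphs of treewidth at most 2 we give an explicit recursion, valid over every field, which finds all the graded Betti numbers in polynomial time. Independence of the field also holds for a larger class, which contains the chordal graphs.

The bound 2 is optimal. Every finitely generated abelian group is a direct summand of a homology group of the independence complex of some graph of treewidth 3. This graph may be taken to be bipartite, of degree 3 and of arbitrarily large girth. For treewidth 4 we show that computing the Betti numbers in characteristic zero is #P-hard.

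# Chapter 1. Introduction

## 1.1 Introduction

The thesis of Jacques [J] ends with a formula for the graded Betti numbers of a forest in terms of those of two subforests, and a similar formula for the projective dimension. The formula does not involve the field. Jacques also proves independence of the field for graphs of degree at most 2. Forests have treewidth at most 1 and cycles have treewidth 2, so we ask for which treewidths such results hold.

Several extensions are known. Hà and Van Tuyl [HV] gave a recursion for chordal graphs, and Dochtermann and Engström [DE] developed a topological approach. Kim [Ki] proved that the independence complex of a graph with no induced cycle of length divisible by 3 is contractible or a homotopy sphere. The closest result to ours is that of Przytycki and Silvero [PS, Theorem 3.18], who showed that independence complexes of outerplanar graphs are homotopy equivalent to wedges of spheres. None of these three classes contains all graphs of treewidth 2.

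In the other direction, Katzman [K] and Dalili and Kummini [DK] gave graphs whose Betti numbers depend on the field; see [Ja] for recent work. Computing the homology of an arbitrary independence complex is known to be hard [AS, CK, SL]. We know of no earlier work which locates the treewidth at which either phenomenon begins.

In Chapter 2 we prove independence of the field for a class containing all graphs of treewidth at most 2 and all chordal graphs (2.1.3). We then give the recursion for treewidth 2 (2.3.7). In Chapter 3 we set up a way of doing linear algebra with graphs glued along three vertices. Chapter 4 uses it to produce arbitrary torsion in treewidth 3 (4.2.3), and Chapter 5 uses it to prove hardness in treewidth 4 (5.2.3).

## 1.2 Graphs and Graph Ideals

All graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. The induced subgraph on $W$ is $G[W]$.

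**(1.2.1) Definition:** The *independence complex* $\Delta(G)$ consists of the sets of vertices which contain no edge. For a field $k$, its Stanley–Reisner ring $k[\Delta(G)]$ is the quotient of $k[x_v: v\in V(G)]$ by the ideal generated by the products $x_ux_v$ for edges $uv$. Its graded Betti numbers are written $\beta_{i,d}(G)$, and its Betti numbers in squarefree degree $W$ are written $\beta_{i,W}(G)$.

**(1.2.2) Definition:** A *tree decomposition* of $G$ is a tree whose nodes are labelled by sets of vertices, called *bags*. Every edge must lie in a bag, and the bags containing a given vertex must form a non-empty subtree. The *treewidth* of $G$ is the least $w$ for which all bags can have size at most $w+1$.

We use the following standard facts.

- Treewidth is not increased by deletions or contractions, and a treewidth of at least 2 is unchanged by subdivision.
- In any tree decomposition every clique lies in a bag, and, if $G$ is non-empty, some bag contains $N[v]$ for some $v$.
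- The graphs of treewidth at most 2 are those with no $K_4$ minor.
- The chordal graphs are those having a tree decomposition whose bags are cliques.

## 1.3 Hochster's Formula

Put
$$P(G)=\sum_j \dim_k\widetilde H_{j-1}(\Delta(G);k)\,q^j .$$
Then $P$ is multiplicative on disjoint unions, $P(K_1)=0$ and $P(K_2)=q$. The empty graph has $P=1$.

**(1.3.3) Theorem** [Ho]**:** *The non-zero Betti numbers of $G$ lie in squarefree degrees, and $\beta_{i,W}(G)=\dim_k\widetilde H_{|W|-i-1}(\Delta(G[W]);k)$. Hence, writing $y^W=\prod_{v\in W}y_v$,*
$$B(G):=\sum_{i,W}\beta_{i,W}(G)\,q^{|W|-i}y^W=\sum_{W\subseteq V(G)}P(G[W])\,y^W .$$

The following lemma is known. For (i) and (ii) see [A, §3] and [E]. Part (iii) is due to Csorba [Cs] and Przytycki and Silvero [PS].

**(1.3.4) Lemma:**

(i) *If $G\setminus s$ is non-empty and the inclusion $\Delta(G\setminus N[s])\to\Delta(G\setminus s)$ is null-homotopic, then $\Delta(G)\simeq\Delta(G\setminus s)\vee\Sigma\Delta(G\setminus N[s])$.*

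(ii) *If $u\ne v$ and $N(u)\subseteq N(v)$, then $\Delta(G\setminus v)\to\Delta(G)$ is a homotopy equivalence. We say that $v$ can be folded away.*

(iii) *Let $s,x,y,t$ be a path in which $x,y$ have degree 2 and $s,t$ are distinct and non-adjacent. If $G'$ is obtained by contracting this path to a vertex, then $\Delta(G)\simeq\Sigma\Delta(G')$.*

**Proof:** The complex $\Delta(G)$ is the mapping cone of the inclusion in (i), which proves (i). In (ii) the complex $\Delta(G\setminus N[v])$ is a cone with apex $u$, and the same observation applies.

For (iii) let $E=\Delta(G\setminus(N[s]\cup N[t]))$ and let $\sigma$ be the simplex on $\{s,t\}$. Then $\Delta(G)$ is the union of
$$K=\Delta(G\setminus\{s,y\})\quad\text{and}\quad K'=\Delta(G\setminus\{x,t\})\cup(E*\sigma).$$
The first is a cone. The second is a union of two cones meeting in the cone $E*s$. So both are contractible. Their intersection is $\Delta(G\setminus\{s,x,y,t\})\cup(E*t)\cong\Delta(G')$. ∎

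# Chapter 2. Betti Numbers of Graphs of Treewidth 2

In this chapter we first show that the field plays no role, and then compute the Betti numbers.

## 2.1 Independence of the Field

**(2.1.1) Definition:** Let $\mathcal C$ be the class of graphs having a tree decomposition in which every bag either has at most three vertices or is a clique.

This class contains the graphs of treewidth at most 2 and the chordal graphs. It is closed under deleting vertices and contracting edges. Recall that a vertex is *simplicial* if its neighbours are pairwise adjacent.

**(2.1.2) Lemma:** *A non-empty graph $G\in\mathcal C$ has a simplicial vertex, or two adjacent vertices of degree 2, or two vertices of degree 2 with the same neighbours.*

**Proof:** Suppose not. Contract each vertex of degree 2 into one of its neighbours, and call the result $G'$. By our assumptions no parallel edges arise, so every vertex of $G'$ has degree at least 3.

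The decomposition of $G$ induces one of $G'$. A bag of $G$ with four or more vertices is a clique, so it contains no vertex of degree 2 and is unchanged.

Some bag contains $N_{G'}[v]$ for some $v$. This bag has at least four vertices, so it is a clique of $G$. If $v$ had a neighbour $x$ of degree 2 in $G$, then the other neighbour of $x$ would lie in this clique, and $x$ would be simplicial. Hence $N_G[v]=N_{G'}[v]$ and $v$ is simplicial, a contradiction. ∎

**(2.1.3) Theorem:** *If $G\in\mathcal C$ is non-empty, then each component of $\Delta(G)$ is contractible or homotopy equivalent to a wedge of spheres. The multigraded Betti numbers of every $G\in\mathcal C$ are independent of the field.*

**Proof:** We use induction on the number of vertices. If $G$ has an isolated vertex then $\Delta(G)$ is a cone. If a simplicial vertex $x$ has a neighbour $s$, then $\Delta(G\setminus N[s])$ lies in the star of $x$ in $\Delta(G\setminus s)$, and (1.3.4)(i) applies. If two vertices have the same neighbours we fold one away.

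Otherwise (2.1.2) gives a path $s,x,y,t$ with $x,y$ of degree 2, and $s\neq t$ because $x$ is not simplicial. If $s$ and $t$ are adjacent, then $N(x)\subseteq N(t)$ and we fold $t$ away. If they are not, we use (1.3.4)(iii).

In each case the smaller graphs lie in $\mathcal C$, which proves the first statement. It applies to all induced subgraphs of $G$, so the second follows from (1.3.3). ∎

## 2.2 Graphs with Terminals

**(2.2.4) Definition:** A *piece* is a graph with one distinguished vertex, or with an ordered pair of distinguished vertices, called *terminals*. We consider formal linear combinations of pieces over $\mathbb Z[q^{\pm1},y_v]$. We write $\sum c_iY_i\equiv0$ if $\sum c_iP(H\cup Y_i)=0$ for every graph $H$ which meets each $Y_i$ precisely in its terminals.

We use four operations, extended linearly.

- $Y\boxtimes Y'$ is the disjoint union of two pieces with one terminal each.
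- $YY'$ is obtained by identifying corresponding terminals. A repeated edge is kept once.
- $Y\circ Y'$ is obtained by identifying the second terminal of $Y$ with the first terminal of $Y'$. This vertex ceases to be a terminal.
- $\partial Y$ is $Y$ with its second terminal regarded as an ordinary vertex.

Each operation respects $\equiv$, since the additional graph can be made part of $H$.

Let $L_n$, for $n\ge1$, be the path with $n$ edges and both ends as terminals. Let $X_n$, for $n\ge0$, be the path with $n$ edges and one end as terminal. For $n<0$ put $X_n=q^{-1}X_{n+3}$. Define $p_n$ by
$$p_{-1}=1,\qquad p_0=0,\qquad p_1=q,\qquad p_{n+3}=qp_n .$$

**(2.2.5) Proposition:** *The following rules hold, as do those obtained by interchanging the two terminals.*

(a) $X_{n+3}\equiv qX_n$, $\ L_{n+3}\equiv qL_n$ *and* $P(X_n)=p_n$.

(b) $X_0X_n=X_n$, $\ X_{-1}X_{-1}\equiv X_{-1}$, $\ X_1X_1\equiv X_1$ *and* $X_{-1}X_1\equiv0$.

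(c) $(X_{-1}\boxtimes X_0)L_n\equiv X_{-1}\boxtimes X_{n-1}$ *and* $(X_1\boxtimes X_0)L_n\equiv X_1\boxtimes X_{n-2}$.

(d) $L_1L_1=L_1$ *and* $L_2L_2\equiv L_2$. *For all other* $i,j\in\{1,2,3\}$,
$$L_iL_j\equiv X_{-1}\boxtimes(X_{i-1}X_{j-1})+X_1\boxtimes(X_{i-2}X_{j-2}).$$

(e) $L_i\circ L_j=L_{i+j}$, $\ L_i\circ(X_a\boxtimes X_b)\equiv X_{i+a}\boxtimes X_b$, *and*
$$(X_a\boxtimes X_b)\circ(X_c\boxtimes X_d)\equiv p_{b+c}\,X_a\boxtimes X_d .$$

(f) $\partial L_n=X_n$ *and* $\partial(X_a\boxtimes X_b)\equiv p_bX_a$.

**Proof:** Part (a) follows from (1.3.4)(iii). For non-negative indices, (e) and (f) describe the concatenation of paths, and (a) extends them to all indices.

Attach $X_2$ to a vertex $s$ of $H$. Then $s$ can be folded away, which leaves $H\setminus s$ and a disjoint edge. If we attach $X_1$ instead, all the neighbours of $s$ in $H$ can be folded away. Thus
$$P(H\cup X_{-1})=P(H\setminus s),\qquad P(H\cup X_1)=qP(H\setminus N[s]).\tag{$*$}$$
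These give (b). They also give (c): deleting $s$ from $L_n$ leaves $X_{n-1}$, and deleting $N[s]$ leaves $X_{n-2}$ if $n\ge2$ and removes the other terminal if $n=1$.

In (d), the rule for $L_2L_2$ is a fold. For the other cases let $G=H\cup L_iL_j$, with terminals $s,t$ and $i\le j$. We claim that $\Delta(G\setminus N[s])\to\Delta(G\setminus s)$ is null-homotopic.

If $(i,j)=(1,2)$, the inclusion factors through the star of the middle vertex of $L_2$. Otherwise $j=3$, and we write $L_j$ as $s,x,y,t$.

- If $i=1$, then $y$ is isolated in $G\setminus N[s]$, so the source is contractible.
- If $i=2$, the middle vertex of $L_2$ allows us to fold $y$ away in $G\setminus s$. This isolates $x$, so the target is contractible.
- If $i=3$, the other path allows us to fold $y$ away in $G\setminus N[s]$. The remaining complex lies in the star of $x$.

This proves the claim. By (1.3.4)(i) and $(*)$ we have $L_iL_j\equiv((X_{-1}+X_1)\boxtimes X_0)L_iL_j$. Applying (c) twice gives (d). ∎

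## 2.3 The Recursion

**(2.3.6) Definition:** A *vertex weight* is a linear combination of $X_{-1},X_0,X_1$. An *edge weight* is a linear combination of the twelve symbols
$$L_1,\quad L_2,\quad L_3,\quad X_a\boxtimes X_b\quad(-1\le a,b\le1).$$
Suppose that $G$ has a weight $\alpha_v$ on each vertex and a weight $\gamma_{st}$ on each edge. Reversing an edge interchanges the terminals of its weight. Attach $\alpha_v$ at $v$, replace each edge $st$ by $\gamma_{st}$, expand multilinearly and apply $P$. Call the result $Z(G)$.

The rules (2.2.5) reduce the result of each of our four operations on weights to a weight. All the coefficients in these rules are sums of powers of $q$, and do not depend on $k$.

**(2.3.7) Theorem:** *With the weights $\alpha_v=X_{-1}+y_vX_0$ and $\gamma_{st}=L_1$ we have $Z(G)=B(G)$. For any weights, a vertex $v$ of degree at most 2 may be deleted, preserving $Z$, as follows.*

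(i) *If $v$ is isolated, take out the factor $P(\alpha_v)$.*

(ii) *If $v$ has one neighbour $s$, multiply $\alpha_s$ by $\partial\big(\gamma_{sv}(X_0\boxtimes\alpha_v)\big)$.*

(iii) *If $v$ has neighbours $s,t$, put*
$$\gamma=\big(\gamma_{sv}(X_0\boxtimes\alpha_v)\big)\circ\gamma_{vt}.$$
*Multiply $\gamma_{st}$ by $\gamma$ if $st$ is an edge. Otherwise add the edge $st$ with weight $\gamma$.*

*If $G$ has $n$ vertices and treewidth at most 2, then $n$ such steps compute $B(G)$, using $O(n)$ additions and multiplications of polynomials. The graded Betti numbers of $G$ can be found in polynomial time.*

**Proof:** By $(*)$, choosing $X_0$ at the vertices of $W$ and $X_{-1}$ elsewhere contributes $P(G[W])y^W$ to $Z(G)$. So $Z(G)=B(G)$ by (1.3.3). Steps (i)–(iii) only regroup the pieces which are glued together, and reducing a weight by (2.2.5) preserves $Z$.

Each step replaces the underlying graph by a minor. Its treewidth therefore stays at most 2, and there is always a vertex of degree at most 2 to delete. Each step takes a bounded number of ring operations.

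For the graded Betti numbers set every $y_v$ equal to $y$. There are $O(n)$ initial weights, and each weight enters only one later operation. The operations are linear or bilinear with fixed structure constants. So every intermediate polynomial has exponents of size $O(n)$ and coefficients of size $2^{O(n)}$. ∎

**(2.3.8) Example:** Set every $y_v$ equal to $y$. Let $v_1$ be a vertex of degree 1 whose neighbour $v$ has degree $r$. Step (ii) replaces $\alpha_v$ by $\alpha_v(X_0+yX_1)\equiv\alpha_v+y^2X_1$. By $(*)$,
$$B(G)=B(G\setminus v_1)+qy^2(1+y)^{r-1}B(G\setminus N[v]).$$
Comparing coefficients gives the formula for forests in [J, §9.3].

For the 4-cycle, eliminating two opposite vertices leaves a single edge of weight
$$(X_0\boxtimes X_0+yL_2)^2\equiv X_0\boxtimes X_0+(2y+y^2)L_2 .$$
Hence $B(C_4)=1+q(2y+y^2)^2$, which gives the total Betti numbers $1,4,4,1$.

## 2.4 Projective Dimension

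**(2.4.9) Corollary:** *If $G$ has $n$ vertices and treewidth at most 2, then the projective dimension and regularity of $k[\Delta(G)]$ are independent of $k$. Given the order of elimination, they can be found with $O(n)$ additions and comparisons of integers.*

**Proof:** The projective dimension is the degree of $B(G)$ after substituting $q=x^{-1}$ and $y_v=x$. The regularity is its degree after substituting $q=x$ and $y_v=1$. The recursion involves no subtraction, so it is enough to record degrees, replacing sums by maxima and products by sums. ∎

# Chapter 3. Graphs Glued along Three Vertices

In this chapter we attach a diagram of chain complexes to a construction with three terminals. We then find how the diagram changes when the construction is enlarged.

## 3.1 Systems

**(3.1.1) Definition:** A *system* $\mathcal S$ is a finite set $V$ with a list of *required* subsets and a list of *forbidden* subsets, each of size 1, 2 or 3. A subset of $V$ is *admissible* if it meets every required set and contains no forbidden set.

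A set lying between two admissible sets is admissible. So there is a chain complex $C(\mathcal S)$ of free abelian groups whose basis is the admissible sets $S$, placed in degree $|S|$. Its differential is the simplicial boundary with the inadmissible terms omitted.

The *width* of $\mathcal S$ is the treewidth of the graph on $V$ in which two elements are adjacent when they lie in a common listed set.

We form a graph $G(\mathcal S)$ from the set $V$ as follows. For each required set add a vertex adjacent to its elements. For each forbidden set add a vertex joined to each of its elements by a new path of length 2.

**(3.1.2) Lemma:** *Up to a shift of degree, $\widetilde H_*(\Delta(G(\mathcal S));\mathbb Z)\cong H_*(C(\mathcal S))$. If $\mathcal S$ has width at most $w$, where $w\geq3$, then $G(\mathcal S)$ has treewidth at most $w$.*

**Proof:** First replace a forbidden set $F$ by a new element $y$ and the required pairs $\{y,v\}$ for $v\in F$. The admissible sets $S\cup\{y\}$ with $F\not\subseteq S$ span a subcomplex, which is a shift of the old complex. The remaining admissible sets come in pairs $S$, $S\cup\{y\}$ with $F\subseteq S$, so the quotient is acyclic. Do this for every forbidden set.

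Next replace a required set $A$ by a new element $x$ and the forbidden pairs $\{x,v\}$ for $v\in A$. The admissible sets disjoint from $A$ come in pairs $S$, $S\cup\{x\}$. They span an acyclic subcomplex, and the quotient is the old complex. Do this for every required set, including the new pairs. The final complex is the augmented chain complex of $\Delta(G(\mathcal S))$.

Each listed set lies in a bag. To that bag attach a bag consisting of the set and its new vertex, followed by bags of size 3 for any subdividing vertices. The added bags have size at most 4. ∎

## 3.2 Hexagons

Let $T=\{a,b,c\}$. We index its non-empty proper subsets by $\mathbb Z/6$, writing
$$U_0=a,\quad U_1=ab,\quad U_2=b,\quad U_3=bc,\quad U_4=c,\quad U_5=ac .$$

**(3.2.3) Definition:** A *hexagon* $M$ consists of six bounded complexes $M_i=M(U_i)$ of finitely generated free abelian groups, with chain maps $\iota:M_i\to M_{i\pm1}$ for odd $i$. We put $M(\emptyset)=M(T)=0$.

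Its *total complex* is $\operatorname{Tot}M=\bigoplus_U e_U\otimes M(U)$. Here $e_U$ has degree $|U|$, and
$$d(e_U\otimes z)=\sum_{t\in U}\pm\, e_{U\setminus t}\otimes\iota z+(-1)^{|U|}e_U\otimes dz,$$
with the simplicial signs for the order $a<b<c$.

Suppose that $\mathcal S$ is a system with $T\subseteq V$, in which $T$ is both required and forbidden. We call $a,b,c$ its terminals. It has a hexagon $M$, in which $M(U)$ is spanned by the sets $S\subseteq V\setminus T$ with $S\cup U$ admissible. The map $M(U)\to M(U')$ sends $S$ to $S$ if $S\cup U'$ is admissible, and to $0$ otherwise. Ordering $T$ first, we have $C(\mathcal S)=\operatorname{Tot}M$.

Let $\simeq$ be the equivalence relation on hexagons generated by shifts of degree and by morphisms which are quasi-isomorphisms at all six places. Suppose that the homology of all the $M_i$ is free and lies in one degree $h$. Then $M$ is equivalent to the hexagon formed by these homology groups. Indeed, take the subcomplexes consisting of the cycles of degree $h$ and everything of higher degree; they map quasi-isomorphically both to $M$ and to its homology.

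**(3.2.4) Definition:** A hexagon $M$ is *realised in width $w$* if it is equivalent to the hexagon of a system of width at most $w$. It *occurs in width $w$* if $M\oplus M'$ is realised in width $w$ for some $M'$.

If $M$ occurs in width $w\ge3$, then (3.1.2) gives a graph $G$ of treewidth at most $w$ such that a shift of $H_*(\operatorname{Tot}M)$ is a direct summand of $\widetilde H_*(\Delta(G);\mathbb Z)$. If $M$ is realised, it is the whole homology.

We need two families of hexagons, both concentrated in degree 0.

- For an endomorphism $\varphi$ of $\mathbb Z^m$, the hexagon $R(\varphi)$ has $\mathbb Z^m$ at every place. The map $ac\to a$ is $\varphi$, and the other five maps are identities.
- For integers $p\le r$, the *interval* $[p,r]$ has basis $z_p,\dots,z_r$, with $z_n$ at the place $n \bmod 6$. The two maps send $z_n$, for odd $n$, to $z_{n-1}$ and $z_{n+1}$. Here $z_l=0$ if $l<p$ or $l>r$.

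**(3.2.5) Lemma:** *Let $M$ have $\mathbb Z^m$ at every place. Suppose that $ac\to a$ is $\varphi$, that $bc\to b$ is $\psi$, and that the other maps are identities. Then $\operatorname{Tot}M$ is quasi-isomorphic to the two-term complex $\varphi-\psi:\mathbb Z^m\to\mathbb Z^m$.*

**Proof:** The differential is
$$e_{ab}z\mapsto e_bz-e_az,\qquad e_{bc}z\mapsto e_cz-e_b\psi z,\qquad e_{ac}z\mapsto e_cz-e_a\varphi z .$$
Cancel $e_{ab}$ against $e_b$, and then $e_{bc}$ against $e_c$. ∎

## 3.3 Operations on Hexagons

We use three operations. The first is to permute the names $a,b,c$.

The second is to glue two systems along their terminals. The new hexagon is the placewise tensor product. The width is the larger of the two widths, since $T$ is a clique and so lies in a bag. Note that $R(\varphi)\otimes R(\psi)=R(\varphi\otimes\psi)$.

The third is a *change of terminals*. Choose disjoint sets $J^-,J^+\subseteq T$, with union $J$. For each $t\in J$, rename the old terminal $t^\circ$ and add a new terminal $t$. Declare $\{t,t^\circ\}$ forbidden if $t\in J^-$ and required if $t\in J^+$. Finally declare the new triple of terminals both required and forbidden. Replacing the terminals one at a time adds only bags of size 4.

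The new hexagon is
$$M'(U)=\bigoplus_A e_A\otimes M\big(A\cup(U\setminus J)\big),\tag{$**$}$$
where $A$ runs over the subsets of $J$ with $A\cap U\cap J^-=\emptyset$ and $J^+\subseteq A\cup U$. The differential is as in $\operatorname{Tot}$, omitting terms which are not in the sum. The map $M'(U)\to M'(U')$ is zero on a summand whose $A$ is not allowed for $U'$. On the other summands it is the identity if the terminal removed from $U$ lies in $J$, and is $\iota$ if it does not.

Formula $(**)$ makes sense for any hexagon, and filtering by $|A|$ shows that it preserves quasi-isomorphisms. All three operations respect $\simeq$ and distribute over direct sums. So, for $w\ge3$, they preserve the property of being realised in width $w$, and also that of occurring in width $w$.

Let $\Psi$ be the change of terminals with $J^-=\{a\}$ and $J^+=\{b\}$, followed by the interchange of $a$ and $b$.

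**(3.3.6) Lemma:** *The homology of $\Psi R(\varphi)$ lies in degree 1 and is $R(1-\varphi)$. The homology of $\Psi[2,3]$ lies in degree 1 and is $R(1)$.*

**Proof:** Before the interchange, $(**)$ gives
$$M'(a)=M'(ab)=e_bM_2,\qquad M'(c)=M'(ac)=e_bM_3,$$
$$M'(b)=\big(e_{ab}M_1\to e_aM_0\oplus e_bM_2\big),\qquad M'(bc)=\big(e_aM_5\oplus e_bM_3\to e_\emptyset M_4\big).$$

For $M=R(\varphi)$ all the homology is in degree 1. Identify $H_1(M'(b))$ with $\mathbb Z^m$ by $e_az+e_bz'\mapsto z+z'$. The group $H_1(M'(bc))$ consists of the elements $e_bz-e_az$, and we identify such an element with $z$. The map $bc\to b$ sends it to $e_bz-e_a\varphi z$, that is, to $(1-\varphi)z$. The other five maps are identities. Interchanging $a$ and $b$ gives $R(1-\varphi)$.

For $M=[2,3]$ only the terms $e_bM_2$ and $e_bM_3$ are non-zero, and all six maps are identities. ∎

The two changes of terminals in the next proof are versions of the Coxeter functors of [BGP].

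**(3.3.7) Lemma:** *If $p\le r$ and $p\equiv r \bmod 2$, then $[p,r]$ is realised in width 3, by a system of size $O(r-p+1)$.*

**Proof:** To realise $[n,n]$ take $V=T$, require each element of $U_n$ and forbid each of the others. It is now enough to transform $[p,r]$ into $[p-4,r-2]$ by a change of terminals, since $l$ such steps turn $[n,n]$ into $[n-4l,n-2l]$. Note that $T\setminus U_i=U_j$, where $j=i+3$.

Suppose that $p$ and $r$ are even, and take $J^-=T$. For even $j$, the complex $M'_i$ is $M_j$ in degree 1. For odd $j$, it is $M_j\to M_{j-1}\oplus M_{j+1}$ in degrees 2 and 1. The maps between places are inclusions.

The second complex is the direct sum, over $n\equiv j\bmod 6$, of the complexes
$$z_n\mapsto\pm z_{n-1}\pm z_{n+1}.$$
For $p-1\le n\le r+1$, such a summand has homology $\mathbb Z$ in degree 1, and each non-zero one of $z_{n-1},z_{n+1}$ generates it. The other summands are zero.

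So the homology has one generator for each $n$ with $p-1\le n\le r+1$, at the place $n-3$. Consecutive generators are linked by maps $\pm1$. Changing the signs of the generators in turn gives $[p-4,r-2]$.

If $p$ and $r$ are odd, take $J^+=T$. For odd $j$, the complex $M'_i$ is $M_j$ in degree 2. For even $j$, it is $M_{j-1}\oplus M_{j+1}\to M_j$ in degrees 2 and 1. The maps between places are projections. For even $n$ with $p-1\le n\le r+1$, the summand indexed by $n$ has homology $\mathbb Z$ in degree 2. This projects isomorphically onto each non-zero one of $\mathbb Zz_{n-1},\mathbb Zz_{n+1}$. Again we obtain $[p-4,r-2]$. ∎

# Chapter 4. Betti Numbers of Graphs of Treewidth 3

In this chapter we show that a unipotent Jordan block occurs in width 3. Tensor products of such blocks are classically known to depend on the characteristic, and this is the source of our torsion.

## 4.1 Jordan Blocks

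Let $N_m$ denote multiplication by $u$ on $\mathbb Z[u]/(u^m)$. The splitting of a product of intervals used below is familiar from the representation theory of quivers; see [He].

**(4.1.1) Lemma:** *The hexagon $R(1-N_m)$ occurs in width 3.*

**Proof:** By (3.3.7), the hexagon $[0,6m]\otimes[-1,6m-1]$ is realised in width 3. It has a basis of elements $z_n\otimes z'_l$ with $n\equiv l\bmod 6$, and its maps preserve $n-l$. The elements with $n=l$ therefore span a direct summand, which is $[0,6m-1]$.

Identifying $z_{i+6j}$ with $u^j$, for $0\le i\le5$, shows that $[0,6m-1]=R(N_m)$. Now apply (3.3.6). ∎

**(4.1.2) Proposition:** *For each $m\ge2$ there is a graph $G$ of treewidth at most 3, with $O(m)$ vertices, such that $\mathbb Z^{2m-1}\oplus\mathbb Z/m$ is a direct summand of a reduced homology group of $\Delta(G)$.*

**Proof:** The hexagon $R(1-N_2)\otimes R(1-N_m)\otimes R(1-N_m)$ occurs in width 3, in a system of size $O(m)$. It equals $R(\varphi)$, where $\varphi$ is multiplication by $(1-u)(1-v)(1-w)$ on $\mathbb Z[u,v,w]/(u^2,v^m,w^m)$. By (3.1.2) and (3.2.5), it is enough to find the cokernel of $\varphi-1$.

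In this cokernel $w=1-(1-u)^{-1}(1-v)^{-1}$, which is a unit multiple of $v+u(1-v)$. Modulo $u^2$ and $v^m$ we have
$$\big(v+u(1-v)\big)^m=m\,uv^{m-1}.$$
So the cokernel is
$$\mathbb Z[u,v]/(u^2,\;v^m,\;m\,uv^{m-1})\cong\mathbb Z^{2m-1}\oplus\mathbb Z/m. \qquad ∎$$

## 4.2 Dependence on the Field

**(4.2.3) Theorem:** *Let $A$ be a finitely generated abelian group and let $g\geq 1$. There is a bipartite graph $G$, with treewidth at most 3, all degrees at most 3 and girth greater than $g$, such that $A$ is a direct summand of $\widetilde H_j(\Delta(G);\mathbb Z)$ for some $j$.*

**Proof:** We first reduce the degrees in the graphs of (4.1.2). By the definition of $G(\mathcal S)$, these are built from graphs with three terminals as follows. The starting graphs are stars and subdivided stars whose leaves are some of the terminals, the other terminals being isolated. Apart from renaming terminals, there are two steps:

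1. identify the corresponding terminals of two graphs;
2. attach a path to a terminal, and move the terminal to its far end.

Both steps preserve the existence of a tree decomposition which has bags of size at most 4 and has the three terminals in one bag.

After every step of type 1, insert a step of type 2 at each terminal, using a path of length 3. Terminals then have degree at most 1 before each identification, so no degree ever exceeds 3. The ends of an inserted path are non-adjacent, and contracting these paths in turn recovers the original graph. By (1.3.4)(iii), the homology is only shifted.

Next replace every edge by a path of length $6g+4$. This again shifts the homology, by (1.3.4)(iii). It keeps the bounds on degree and treewidth, and makes the graph bipartite with girth greater than $g$.

Finally take a disjoint union of such graphs for $m=m_1,\dots,m_l$. By the Künneth theorem, one homology group has the direct summand
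$$\bigotimes_{i=1}^l\big(\mathbb Z^{2m_i-1}\oplus\mathbb Z/m_i\big).$$
For suitable $m_i$, this has $A$ as a direct summand. ∎

**(4.2.4) Corollary:** *The Betti numbers of all graphs of treewidth at most $w$ are independent of the field if and only if $w\le2$. The Betti numbers of all graphs with no $K_t$ minor are independent of the field if and only if $t\le4$. For every prime $p$, some graph of treewidth 3 has different Betti numbers in characteristics $0$ and $p$.*

**Proof:** The positive statements follow from (2.1.3). For the others take $A=\mathbb Z/p$ in (4.2.3), and apply the universal coefficient theorem and (1.3.3) with $W=V(G)$. A graph of treewidth 3 has no $K_5$ minor. ∎

In particular, the number three in Definition (2.1.1) cannot be raised if (2.1.3) is to hold.

# Chapter 5. Betti Numbers of Graphs of Treewidth 4

A recursion involving the field might still be hoped to give a fast algorithm for every bounded treewidth. In this chapter we show that it cannot, unless all problems in #P can be solved in polynomial time.

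## 5.1 Diagonal Matrices

**(5.1.1) Lemma:** *The hexagon $R(-1)$ is realised in width 4.*

**Proof:** Let $V=\mathbb Z/5$, and declare each triple $\{j,j+1,j+3\}$ both required and forbidden. The width is at most 4, since $|V|=5$. The admissible sets are the sets $\{j,j+1\}$ and $\{j,j+1,j+2\}$. Take $(a,b,c)=(0,1,3)$. All six complexes have homology $\mathbb Z$ in degree 1, as follows.

| $U$ | basis of $M(U)$ | generator of $H_1$ |
|---|---|---|
| $a$ | $\{4\}$ | $-\{4\}$ |
| $ab$ | $\emptyset,\ \{2\},\ \{4\}$ | $\{2\}-\{4\}$ |
| $b$ | $\{2\}$ | $\{2\}$ |
| $bc$ | $\{2\}$ | $\{2\}$ |
| $c$ | $\{2\},\ \{4\},\ \{2,4\}$ | $\{2\}$, homologous to $\{4\}$ |
| $ac$ | $\{4\}$ | $\{4\}$ |

With these generators the map $ac\to a$ is $-1$, and the other five maps are $1$. ∎

**(5.1.2) Lemma:** *For every integer $\lambda$, the hexagons $R(\lambda)$ and $R(\operatorname{diag}(1,\lambda))$ are realised in width 4, by systems of size $O(|\lambda|+1)$.*

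**Proof:** The system with $V=T$ and no further conditions realises $R(1)$. By (3.3.6) and (5.1.1), we can pass from $R(\varphi)$ to $R(1-\varphi)$ and to $R(-\varphi)$. This gives $R(\lambda)$ in $O(|\lambda|+1)$ steps.

Now take $V=T\cup\{s,t\}$. Besides the conditions on $T$, require $\{s,t\}$ and $\{b,t\}$, and forbid $\{s,t\}$ and $\{a,s\}$. This system has width 2. The set $\{t\}$ is a basis element at all six places, the set $\{s\}$ is one at $b$ and $bc$, and there are no others. So the system realises $R(1)\oplus[2,3]$.

Applying $\Psi$ gives $R(\operatorname{diag}(0,1))$. Tensoring with $R(1-\lambda)$ and applying $\Psi$ again gives $R(\operatorname{diag}(1,\lambda))$. ∎

## 5.2 Counting Perfect Matchings

Valiant [V] proved that counting the perfect matchings of a graph is #P-hard.

**(5.2.3) Theorem:** *From a graph $\Gamma$ one can construct in polynomial time a graph $G$ of treewidth at most 4, with $n$ vertices say, such that over every field of characteristic zero*
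$$\sum_i\beta_{i,n}(G)=2\cdot\#\{\text{perfect matchings of }\Gamma\}.$$
*Hence computing the graded Betti numbers of graphs of treewidth at most 4 in characteristic zero is #P-hard.*

**Proof:** Label the vertices $v$ of $\Gamma$ by the first $|V(\Gamma)|$ primes $\pi_v$. These are of polynomial size. Put
$$\varphi=\bigotimes_{uv\in E(\Gamma)}\operatorname{diag}(1,\pi_u\pi_v),\qquad \mu=\prod_v\pi_v .$$
By (5.1.2), we can realise $R(\varphi)$ and $R(\mu)=\bigotimes_vR(\pi_v)$ in width 4, by systems constructed in polynomial time. Interchange $a$ and $b$ in the second system and glue it to the first. Let $G$ be the graph of the resulting system.

By (3.1.2) and (3.2.5), the total dimension of $\widetilde H_*(\Delta(G);k)$ is $2\dim_k\ker(\varphi-\mu)$. By (1.3.3), this dimension is $\sum_i\beta_{i,n}(G)$.

The matrix $\varphi$ is diagonal. It has one entry $\prod_v\pi_v^{\deg_F(v)}$ for each set $F$ of edges of $\Gamma$. This entry equals $\mu$ precisely when $F$ is a perfect matching. ∎

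**(5.2.4) Remark:** Corollary (4.2.4) settles the question of independence of the field for every treewidth. For computation, (2.3.7) and (5.2.3) leave two cases which we have not decided: treewidth exactly 3, and treewidth 4 or more in a fixed positive characteristic.
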